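\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Hth}{\mathbb{H}^3}
\newcommand{\Zw}{\mathbb{Z}[\omega]}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the uniqueness of the dodecahedral knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hoffman proved, with the help of a computer, that the two knots of Aitchison and Rubinstein are the only knots whose complements decompose into regular ideal dodecahedra, and that no other knot complement is commensurable with them. We give a short proof by hand. The meridians at the vertices of a single dodecahedron determine a two-coloring of its faces, and this coloring determines the manifold.
\end{abstract}

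\maketitle

\section{Introduction}\label{sect:intro}

Thurston assembled the figure 8 knot complement from two regular ideal tetrahedra \cite{Th}. Aitchison and Rubinstein \cite{AR} later found two knots, $D_s$ and $D_f$, whose complements are not homeomorphic and are each assembled from two regular ideal dodecahedra. Manifolds built from regular ideal tetrahedra, cubes or octahedra are arithmetic, and Reid \cite{Reid} showed that the figure 8 is the only arithmetic knot. The classification of knot complements built from copies of one regular ideal polyhedron thus comes down to the dodecahedron, where the difficulty is that the number of copies is not bounded in advance.

These three knots were for a long time the only ones known to have hidden symmetries, and Neumann and Reid \cite{NR} asked whether there are others. DeBlois, Gharagozlou and Hoffman \cite{DGH} have now found some, in different commensurability classes. The class of $D_s$ and $D_f$ is described by the following theorem of Hoffman \cite[Thm 1.1]{Hoffman}.

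\begin{thm}\label{mainthm}
Exactly two knot complements decompose into regular ideal dodecahedra, namely $S^3-D_s$ and $S^3-D_f$. No other knot complement is commensurable with them.
\end{thm}

Hoffman's proof lists the candidate meridians at eleven parabolic fixed points and uses Magma to find the indices and conjugacy classes of the subgroups they generate, in 45 cases. We know of no earlier proof that avoids a computer. The proof here rests on one identity, which writes a meridian in terms of two adjacent faces of a dodecahedron (Prop \ref{prop:arrow}). Since a knot group has no torsion, the twenty instances of this identity on a single dodecahedron fit together in essentially two ways, and each way closes up the manifold after two dodecahedra.

Throughout, $\Gamma$ is the group of orientation preserving symmetries of the tessellation of $\Hth$ by regular ideal dodecahedra.

\begin{proof}[Proof of Theorem \ref{mainthm}]
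If a knot complement decomposes into regular ideal dodecahedra, then its group is conjugate to a finite index subgroup of $\Gamma$. In particular this holds for $S^3-D_s$ and $S^3-D_f$. The group of any knot complement commensurable with these is therefore, after conjugation, commensurable with $\Gamma$. It then lies in the commensurator of $\Gamma$, which is $\Gamma$ itself (Prop \ref{prop:comm}). By Lemma \ref{lem:main}, finite index subgroups of $\Gamma$ yield at most two knot complements, and \cite{AR} supplies two.
\end{proof}

The remaining sections prove the two results just quoted. In \S\ref{sect:prelim} we describe $\Gamma$ and its commensurator. In \S\ref{sect:parabolics} we turn meridians into relations between the faces of one dodecahedron. In \S\ref{sect:verification} we solve these relations, and Lemma \ref{lem:main} records the outcome.

\textbf{Credits:} The reduction to subgroups of $\Gamma$ follows \cite{Hoffman}, and the commensurator was identified in \cite{NR}. Proposition \ref{prop:unit} is Hoffman's \cite[Prop 3.1]{Hoffman}, by an argument of Reid and Walsh \cite[Lem 3.6]{RW}; see also \cite{Mixed}. We include proofs of these facts. Hoffman also uses torsion to discard some pairs of meridians. The gluing pattern that appears in \S\ref{sect:verification} is the one for alternating links due to Thurston \cite{Th} and Menasco \cite{Menasco}, as used in \cite{AR}. Proposition \ref{prop:two} is a form of the classical classification of perfect matchings of the dodecahedron. Our contribution is the argument, in Propositions \ref{prop:arrow}--\ref{prop:glue}, that this gluing pattern is forced.

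\section{Preliminaries}\label{sect:prelim}

We identify $\partial\Hth$ with $\mathbb{C}\cup\{\infty\}$ and $Isom^+(\Hth)$ with $PGL(2,\mathbb{C})$. A \emph{knot group} is a lattice $G$ for which $\Hth/G$ is a knot complement in $S^3$. We use three standard properties of such a group:
\begin{itemize}
\item it is torsion free;
\item it acts transitively on its parabolic fixed points;
\item each parabolic fixed point is fixed by a meridian, which is a parabolic element whose normal closure in $G$ is all of $G$.
\end{itemize}

A regular ideal dodecahedron has dihedral angles $\pi/3$. It is therefore a fundamental domain for the group generated by the reflections in its faces, and its images form a tessellation $\TT$ of $\Hth$. We call these images \emph{tiles}. A tile is \emph{even} or \emph{odd} according to the number of reflections needed to reach it, so tiles that share a face have opposite parity. An element of $\Gamma$ either preserves the parity of every tile or reverses the parity of every tile.

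Any one tile determines $\TT$. Hence a decomposition of a hyperbolic manifold into regular ideal dodecahedra lifts to a copy of $\TT$, and every orientation preserving isometry that takes a tile to a tile belongs to $\Gamma$. The group $\Gamma$ is a lattice, denoted $\Gamma(5,2,2,6,2,3)$ in \cite{Hoffman}. It is transitive on tiles, with stabilizers of order 60. It is also transitive on the ideal vertices of $\TT$, which are its parabolic fixed points.

\subsection{A representation and the commensurator}
Let $\omega=e^{\pi i/3}$, $u=2\cos\frac{\pi}{5}=\frac{1+\sqrt5}{2}$ and $\OO=\mathbb{Z}[\omega,u]$. Note that $u^{-1}=u-1\in\OO$. Place $\TT$ so that some tile has a vertex at $\infty$ with neighboring vertices $0$, $1$ and $\omega$. The tiles at $\infty$ then lie over the triangles of the equilateral triangulation of $\mathbb{C}$ with vertex set $\Zw$, and the stabilizer of $\infty$ is
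$$\Gamma_\infty=\{z\mapsto \omega^k z+b \mid k\in\mathbb{Z},\ b\in\Zw\}.$$
Our tile has a face with consecutive vertices $1,\infty,0$. Let $\rho\in\Gamma$ be the rotation of the tile through $2\pi/5$ that preserves this face and sends $1\mapsto\infty\mapsto 0$. Then $\rho(z)=\lambda/(1-z)$ for some $\lambda$, and $1/\lambda=\mathrm{tr}^2\rho/\det\rho=u^2$. Thus
$$\rho=\begin{pmatrix}0&u^{-1}\\-u&u\end{pmatrix}.$$

The group $\Gamma_\infty$ is transitive on the neighbors of $\infty$, and $\rho(\infty)$ is one of them. The orbit of $\infty$ under $\langle\Gamma_\infty,\rho\rangle$ is therefore closed under passing to neighbors, so it contains every vertex of $\TT$. It follows that
\begin{equation}\label{eq:integral}
\Gamma=\langle\Gamma_\infty,\rho\rangle\subset PGL(2,\OO).
\end{equation}

\begin{prop}\label{prop:comm}
The commensurator $C$ of $\Gamma$ in $PGL(2,\mathbb{C})$ is $\Gamma$.
\end{prop}

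\begin{proof}
The invariant trace field of a non-cocompact arithmetic Kleinian group is imaginary quadratic \cite[Thm 8.2.3]{MR}. That of $\Gamma$ contains the real irrational number $\mathrm{tr}\,\rho^2=u-1$, so $\Gamma$ is not arithmetic. By Margulis's theorem, a non-arithmetic lattice has finite index in its commensurator \cite[Thm 10.3.5]{MR}. Hence $C$ is discrete and has the same parabolic fixed points as $\Gamma$. Since $\Gamma$ is transitive on these points, it suffices to show that $C_\infty=\Gamma_\infty$.

Shimizu's lemma \cite[II.C.5]{Maskit} says that if a discrete group contains $z\mapsto z+t$ with $t\neq0$, and a matrix of determinant 1 with lower left entry $c\ne0$, then $|ct|\geq1$. Applying this to $\rho$, we see that every nontrivial translation in $C$ has length at least $1/u>1/\sqrt3$. Every complex number is within $1/\sqrt3$ of $\Zw$, so the translations in $C$ are exactly those by elements of $\Zw$. Any element $z\mapsto az+b$ of $C_\infty$ normalizes this group of translations. Thus $a$ is a power of $\omega$, and then $b\in\Zw$.
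\end{proof}

\section{Parabolic elements in $\Gamma$}\label{sect:parabolics}

From now on, $G$ is a knot group of finite index in $\Gamma$. Being torsion free, $G$ acts freely on the set of tiles. We first show that a meridian is as short as it can be.

\begin{prop}\label{prop:unit}
A meridian of $G$ fixing $\infty$ has the form $z\mapsto z+\omega^k$.
\end{prop}

\begin{proof}
The meridian is $z\mapsto z+t$ for some nonzero $t\in\Zw$. If $t$ is not a power of $\omega$, then $1/t$ is not an algebraic integer, so $t$ lies in a maximal ideal $\mathfrak p$ of $\OO$. By \eqref{eq:integral}, reduction gives a homomorphism $G\to PGL(2,\OO/\mathfrak p)$. It kills the meridian, and hence all of $G$. But some element of $G$ sends $\infty$ to $0$. Its matrix has upper left entry $0$, so it does not reduce to the identity.
\end{proof}

Fix a tile $\Delta$, and always view its boundary from outside. For a face $F$ of $\Delta$, let $r_F$ be the reflection in the plane of $F$, and let $\Delta_F=r_F(\Delta)$ be the tile across $F$. Let $\rho_F$ be the rotation of $\Delta$ that turns $F$ counterclockwise through $2\pi/5$. To a \emph{signed face} $(F,\sigma)$, where $\sigma=\pm1$, we attach the isometry
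$$h_{F,\sigma}=r_F\,\rho_F^{-\sigma},$$
which takes $\Delta$ to $\Delta_F$. Write $(F,\sigma)\sim(F',\sigma')$ if $Gh_{F,\sigma}=Gh_{F',\sigma'}$. This is an equivalence relation on the 24 signed faces. Explicitly,
\begin{equation}\label{eq:sim}
(F,\sigma)\sim(F',\sigma')\quad\Longleftrightarrow\quad r_{F'}\,\rho_{F'}^{-\sigma'}\rho_F^{\sigma}\,r_F\in G.
\end{equation}
The next proposition shows that meridians produce such relations, and the one after it shows that there cannot be too many.

\begin{prop}\label{prop:arrow}
Every vertex $v$ of $\Delta$ lies on an edge $vw$ of $\Delta$ with the following property. If $L$ and $R$ are the faces to the left and right of this edge as it is traversed from $v$ to $w$, then
$$(L,+)\sim(R,-).$$
Furthermore, $G$ preserves the parity of tiles.
\end{prop}

\begin{proof}
After conjugating in $\Gamma$, we may assume that $v=\infty$. The three neighbors of $v$ in $\Delta$ are the corners of a triangle of the triangulation, and their differences are the six powers of $\omega$. By Proposition \ref{prop:unit}, a meridian $\mu$ fixing $v$ takes one corner $x$ to another corner $y$. Let $w$ be the third corner, and define $L$ and $R$ as in the statement. Replacing $\mu$ by $\mu^{-1}$ if necessary, we may assume that $x$ is a vertex of $L$ and $y$ is a vertex of $R$. We claim that
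\begin{equation}\label{eq:meridian}
\mu=r_R\,\rho_R\,\rho_L\,r_L .
\end{equation}

The tiles $\Delta_L$ and $\Delta_R$ lie over the triangles with corners $\{x,\,w,\,w+x-y\}$ and $\{y,\,w+y-x,\,w\}$. Since $\mu$ is translation by $y-x$, it takes $\Delta_L$ to $\Delta_R$. It also fixes $v$ and sends $x$ to $y$. The right side of \eqref{eq:meridian} does these same three things, because
$$\rho_L\colon x\mapsto v\mapsto w,\qquad \rho_R\colon w\mapsto v\mapsto y,$$
while $r_L$ fixes $v$ and $x$, and $r_R$ fixes $v$ and $y$. Both sides preserve orientation, so they differ by a rotation of $\Delta_L$ that fixes two adjacent vertices. Such a rotation is the identity. This proves \eqref{eq:meridian}, and \eqref{eq:sim} gives $(L,+)\sim(R,-)$.

Finally, $\Delta_L$ and $\Delta_R$ have the same parity. Thus $\mu$ lies in the normal subgroup of $\Gamma$ that preserves parity, and so does its normal closure $G$.
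\end{proof}

\begin{prop}\label{prop:unique}
If $F$ and $F'$ are adjacent faces of $\Delta$, then $(F,\sigma)\sim(F',\sigma')$ holds for at most one pair of signs $(\sigma,\sigma')$.
\end{prop}

\begin{proof}
Suppose it holds for $(\sigma,\sigma')$ and for $(\tau,\tau')$. The two elements of $G$ given by \eqref{eq:sim} both take $\Delta_F$ to $\Delta_{F'}$. They are equal, since $G$ acts freely on tiles. Cancelling the reflections and rearranging gives
$$\rho_{F'}^{\tau'-\sigma'}=\rho_F^{\tau-\sigma}.$$
The rotations $\rho_F$ and $\rho_{F'}$ have different axes, so both sides are trivial. The exponents lie in $\{0,\pm2\}$ and the rotations have order 5, so $\tau=\sigma$ and $\tau'=\sigma'$.
\end{proof}

\section{Combinatorial verification}\label{sect:verification}

A \emph{coloring} is an assignment of a sign $\eps(F)$ to each face $F$ of $\Delta$ such that both signs occur among the three faces at every vertex. Given a coloring $\eps$, take two copies of $\Delta$. For each face $F$, glue each point $x\in F$ of the first copy to the point $\rho_F^{\eps(F)}(x)$ of the second. Call the resulting space $M_\eps$.

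\begin{prop}\label{prop:coloring}
There is a coloring $\eps$ for which the twelve signed faces $(F,\eps(F))$ are all equivalent.
\end{prop}

\begin{proof}
From each vertex $v$ of $\Delta$, draw one arrow along an edge $vw$ given by Proposition \ref{prop:arrow}. No edge carries two arrows. Otherwise its two faces would satisfy both $(L,+)\sim(R,-)$ and $(L,-)\sim(R,+)$, contrary to Proposition \ref{prop:unique}.

Consider a vertex $v$. Let $L$ and $R$ be the faces to the left and right of the arrow leaving $v$, so that $(L,+)\sim(R,-)$, and let $Q$ be the third face at $v$. An arrow can enter $v$ in only two ways:
\begin{enumerate}
\item along $L\cap Q$, with $L$ on its left, which gives $(L,+)\sim(Q,-)$;
\item along $Q\cap R$, with $R$ on its right, which gives $(Q,+)\sim(R,-)$.
\end{enumerate}
If both occurred, then $(L,+)$ would be equivalent to both $(Q,-)$ and $(Q,+)$, again contrary to Proposition \ref{prop:unique}. So at most one arrow enters each vertex. There are as many arrows as vertices, so exactly one does.

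In either case, we obtain signs $\eps_v(L)=+$, $\eps_v(R)=-$ and $\eps_v(Q)$ that make the three faces at $v$ equivalent. If $v$ and $v'$ are the ends of any edge, then Proposition \ref{prop:unique} shows that $\eps_v$ and $\eps_{v'}$ agree on the two faces containing that edge. Going around the boundary of a face $F$, we see that $\eps_v(F)$ is the same for all vertices $v$ of $F$. Call this sign $\eps(F)$. Then $\eps$ is a coloring. With these signs any two adjacent faces are equivalent, and hence all twelve are.
\end{proof}

\begin{prop}\label{prop:glue}
For this coloring, $\Hth/G$ is isometric to $M_\eps$.
\end{prop}

\begin{proof}
Let $p\colon\Hth\to\Hth/G$ be the projection. Since $G$ acts freely on tiles, $\Hth/G$ is obtained by pairing the faces of a collection of dodecahedra, one for each orbit of tiles. By Proposition \ref{prop:coloring}, the map
$$q=p\circ h_{F,\eps(F)}\colon\Delta\to\Hth/G$$
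does not depend on $F$. The dodecahedra $p(\Delta)$ and $q(\Delta)=p(\Delta_F)$ are distinct, because $G$ preserves parity. For every face $F$ and every $x\in F$, we have
$$q\bigl(\rho_F^{\eps(F)}(x)\bigr)=p(r_F(x))=p(x).$$
So these two dodecahedra are glued to each other exactly as in $M_\eps$. This accounts for all 24 of their faces. Since $\Hth/G$ is connected, it contains no other dodecahedron.
\end{proof}

It remains to list the colorings. Choose a face $N$, let $A_1,\dots,A_5$ be its neighbors in cyclic order, and let $S$ be the opposite face. Let $B_i$ be the face other than $N$ adjacent to both $A_i$ and $A_{i+1}$, with indices taken modulo 5.

\begin{prop}\label{prop:two}
Up to symmetries of $\Delta$ and reversal of all signs, every coloring is one of the following two.
$$
\begin{array}{|c||c|c|c|c|c|c|c|}
\hline
 & N & A_1,A_2,A_3,A_4 & A_5 & B_1,B_2,B_3 & B_4 & B_5 & S\\
\hline
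\eps_1 & + & - & - & + & + & + & -\\
\eps_2 & + & - & + & + & + & - & -\\
\hline
\end{array}
$$
\end{prop}

\begin{proof}
Each of the 20 vertices lies on exactly one edge whose two faces have the same sign, so there are 10 such edges. Each of them lies on two of the 12 faces, so some face contains at most one of them. We may therefore assume that $N$ is positive and $A_1,\dots,A_4$ are negative. The faces $A_i,A_{i+1},B_i$ meet at a vertex, so $B_1,B_2,B_3$ are positive. The faces $B_1,B_2,S$ meet at a vertex, so $S$ is negative.

If $A_5$ is negative, then $B_4$ and $B_5$ are positive, and we have $\eps_1$. Suppose $A_5$ is positive. The edge $B_4\cap B_5$ has one end on the positive face $A_5$ and the other on the negative face $S$, so $B_4$ and $B_5$ have opposite signs. The reflection of $\Delta$ that preserves $N$ and $A_5$ interchanges the two possibilities, one of which is $\eps_2$.
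\end{proof}

Exchanging the two copies of $\Delta$ gives an isometry from $M_\eps$ to $M_{-\eps}$. A symmetry $g$ of $\Delta$ satisfies $g\rho_Fg^{-1}=\rho_{g(F)}^{\pm1}$, where the sign records whether $g$ preserves orientation. So applying $g$ to both copies gives an isometry from $M_\eps$ to $M_{\pm\eps\circ g^{-1}}$. Propositions \ref{prop:coloring}, \ref{prop:glue} and \ref{prop:two} therefore prove the lemma used in \S\ref{sect:intro}.

\begin{lem}\label{lem:main}
If $G$ is a knot group of finite index in $\Gamma$, then $\Hth/G$ is isometric to $M_{\eps_1}$ or $M_{\eps_2}$. In particular, it consists of two dodecahedra, and $G$ has index $120$ in $\Gamma$. \qed
\end{lem}

\begin{thebibliography}{99}

\bibitem{AR} I.~R. Aitchison and J.~H. Rubinstein, \emph{Combinatorial cubings, cusps, and the dodecahedral knots}, Topology '90, de Gruyter, Berlin, 1992, 17--26.

\bibitem{Mixed} E.~Chesebro, M.~Chu, J.~DeBlois, N.~R. Hoffman, P.~Mondal and G.~S. Walsh, \emph{Mixed-platonic 3-manifolds}, arXiv:2407.01708.

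\bibitem{DGH} J.~DeBlois, A.~Gharagozlou and N.~R. Hoffman, \emph{Knot complements decomposing into prisms}, arXiv:2507.01263.

\bibitem{Hoffman} N.~Hoffman, \emph{On knot complements that decompose into regular ideal dodecahedra}, Geom. Dedicata \textbf{173} (2014), 299--308. Numbering follows arXiv:1209.1004.

\bibitem{MR} C.~Maclachlan and A.~W. Reid, \emph{The arithmetic of hyperbolic 3-manifolds}, Graduate Texts in Mathematics 219, Springer, New York, 2003.

\bibitem{Maskit} B.~Maskit, \emph{Kleinian groups}, Grundlehren der mathematischen Wissenschaften 287, Springer, Berlin, 1988.

\bibitem{Menasco} W.~W. Menasco, \emph{Polyhedra representation of link complements}, Low-dimensional topology, Contemp. Math. \textbf{20} (1983), 305--325.

\bibitem{NR} W.~D. Neumann and A.~W. Reid, \emph{Arithmetic of hyperbolic manifolds}, Topology '90, de Gruyter, Berlin, 1992, 273--310.

\bibitem{Reid} A.~W. Reid, \emph{Arithmeticity of knot complements}, J. London Math. Soc. (2) \textbf{43} (1991), 171--184.

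\bibitem{RW} A.~W. Reid and G.~S. Walsh, \emph{Commensurability classes of 2-bridge knot complements}, Algebr. Geom. Topol. \textbf{8} (2008), 1031--1057.

\bibitem{Th} W.~P. Thurston, \emph{The geometry and topology of three-manifolds}, lecture notes, Princeton University, 1979.

\end{thebibliography}

\end{document}
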